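\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\rep}{\operatorname{rep}}
\numberwithin{equation}{section}

\begin{document}
\title{Prescribed distances in dense subsets of the prime lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq5$ and let $A$ contain a positive proportion of the points of $[1,N]^n$ with prime coordinates. We show that, for a bounded integer $q$, the set $A$ determines the distance $q\sqrt\la$ for all integers $(\log N)^{2n/(n-2)+\eps}\leq\la\leq N^2$ outside a bounded number of dyadic intervals. The exponent $2n/(n-2)$ is best possible. We prove a similar result for simplices in high dimensions. We also show that dense subsets of the primes contain pairs $p$, $p+P(r)$ with $r\leq(\log N)^{1+\eps}$, for every intersective polynomial $P$. This determines the optimal exponent in the two-term case of a problem of Tao and Ziegler.
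\end{abstract}
\maketitle

\section{Introduction.}
Certain geometric figures occur in every set of positive density at all large scales. This was proved for pairs of points in the plane by Furstenberg, Katznelson and Weiss \cite{FKW}, and for non-degenerate simplices by Bourgain \cite{Bo1}. The lattice versions are due to Magyar \cite{M1}, \cite{M2}. In finite form they say that for $n\geq5$ a subset of $[1,N]^n$ of density $\delta$ determines the distance $q\sqrt\la$, where $q=q(n,\delta)$, for all integers $\la\leq N^2$ outside a bounded number of dyadic intervals. The same holds for $k$-dimensional simplices when $n>2k+4$. Sublattices show that the factor $q$ is needed, and periodic arrays of cubes show that the exceptional intervals are needed.

Since the work of Green and Tao \cite{GT1} many density theorems have been transferred to dense subsets of the primes $\PP$, or of the prime lattice $\PP^n$. Such sets contain polynomial progressions \cite{TZ1}, \cite{LMPP}, intersective polynomial differences \cite{Le}, and homothetic copies of every finite set \cite{CMT}, \cite{TZ2}, \cite{FZ}. Strong bounds for similar copies of simplices were recently given in \cite{LMP}. None of these results prescribes the size of the configuration. As far as we know, the analogue of Magyar's theorem was not known in any range of $\la$.

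A related problem is to decide how small the configurations can be. Tao and Ziegler \cite{TZ3} found progressions $a+P_1(r),\ldots,a+P_k(r)$ with $0<r\leq(\log N)^L$ in dense subsets of the primes up to $N$, and raised the problem of the optimal value of $L$. For $k$-term arithmetic progressions they conjectured $L=k-1+o(1)$, as for a random set of density $1/\log N$. The best known exponent for $k\geq3$ is $k2^{k-3}+\eps$, due to Shao \cite{S1}, \cite{S2}. For distances, Giannitsi and Palsson \cite{GP} showed that the threshold in a random subset of $\Z^n$ of polynomially small density $p$ is $\la\approx p^{-2/(n-2)}$. For $\PP^n$ this predicts $\la\approx(\log N)^{2n/(n-2)}$.

Write $\PP_N=\PP\cap[1,N]$. Our main result gives Magyar's theorem in the primes, down to the predicted exponent.

\begin{thm}\label{dist}
Let $n\geq5$ and $\delta,\eps>0$.

(i) There are $q,J\in\mathbb N$ and $c_0>0$, depending only on $n,\delta,\eps$, such that the following holds for large $N$. If $A\subseteq\PP_N^n$ and $|A|\geq\delta|\PP_N|^n$, then
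\[
|\{(x,y)\in A^2:\ |x-y|^2=q^2\la\}|\ \geq\ c_0\,N^n\la^{n/2-1}(\log N)^{-2n}
\]
for all integers $(\log N)^{\frac{2n}{n-2}+\eps}\leq\la\leq N^2$ outside at most $J$ dyadic intervals.

(ii) There is $c_1>0$ such that for $1\leq\la\leq(\log N)^{\frac{2n}{n-2}-\eps}$ only $O(|\PP_N|^n(\log N)^{-c_1})$ pairs of points of $\PP_N^n$ have squared distance $\la$. Consequently (i) is false with any smaller exponent in place of $2n/(n-2)$.
\end{thm}

\begin{thm}\label{simp}
For every $k\geq2$ there is $n_0=n_0(k)$ with the following property. Let $n>n_0$, let $\Delta=\{v_0,\ldots,v_k\}\subseteq\Z^n$ be affinely independent, and let $\delta,\eps>0$. There are $q,J\in\mathbb N$ and $c_0>0$ such that for large $N$, every $A\subseteq\PP_N^n$ with $|A|\geq\delta|\PP_N|^n$ contains at least
\[
c_0\,N^n\la^{k(n-k-1)/2}(\log N)^{-n(k+1)}
\]
isometric copies of $q\sqrt\la\,\Delta$, for all integers $(\log N)^{\frac{2n}{n-n_0}+\eps}\leq\la\leq N^2$ outside at most $J$ dyadic intervals.
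\end{thm}

By Theorem \ref{dist}(ii), applied to one edge of $\Delta$, this exponent is optimal up to $O_k(1/n)$. We do not reach the range of dimensions $n>2k+4$ of \cite{M2}.

A polynomial $P\in\Z[r]$ is \emph{intersective} if it has a root modulo every positive integer. This is the case if $P(0)=0$.

\begin{thm}\label{poly}
Let $P$ be intersective of degree $d\geq1$ and let $\delta,\eps>0$. There is $c_0>0$ such that the following holds for large $N$. If $A\subseteq\PP_N$, $|A|\geq\delta|\PP_N|$ and $(\log N)^{1+\eps}\leq M\leq N^{1/d}$, then
\[
|\{(p,r):\ p,\,p+P(r)\in A,\ 1\leq r\leq M,\ P(r)\neq0\}|\ \geq\ c_0\,NM(\log N)^{-2}.
\]
For $M=(\log N)^{1-\eps}$ there are sets $A$ of relative density $1-o(1)$ with no such pair.
\end{thm}

Thus the optimal exponent in the problem of Tao and Ziegler is $1$ for all two-term polynomial progressions. The case of three or more terms remains open. The power saving bound of \cite{OA} gives some exponent in Theorem \ref{poly} from the density of the primes alone. By Ruzsa's construction \cite{Ru}, however, such an argument cannot give an exponent below $1.8$ for $P(r)=r^2$.

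For infinite sets the primes behave differently from the integers. A dense subset of $\PP^n$ may miss arbitrarily large distances $q\sqrt\la$ for every $q$, and we can say how often this happens. Let $\log^*$ denote the iterated logarithm.

\begin{cor}\label{inf}
Let $n\geq5$ and let $A\subseteq\PP^n$ have positive lower relative density. For some $q$, the integers $\la\leq Y$ such that $q\sqrt\la$ is not a distance of $A$ meet only $O(\log^*Y)$ dyadic intervals. There is such a set $A$ for which, for every $q$, they meet $\gg\log^*Y$ dyadic intervals as $Y\to\infty$.
\end{cor}

The proofs rest on a bilinear estimate for sieve weights. We use the weights of Goldston and Y{\i}ld{\i}r{\i}m \cite{GY} in the smooth form of \cite{GT2}, with the $W$-trick of \cite{GT1}. Let $m$ and $w$ be large constants, and let $W$ be an integer whose prime divisors are exactly the primes up to $w$. Put
\[
R=N^{1/(10m)},\qquad X=\lfloor N/W\rfloor,\qquad I=[-2X,2X].
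\]
Fix a smooth real function $\chi$, supported in $[-1,1]$, with $\chi(0)>0$ and $\int_0^1\chi'(y)^2dy=1$. For $1\leq b\leq W$ coprime to $W$ and $x\in\Z$ let
\[
\nu_b(x)=\frac{\phi(W)}{W}\log R\ \Big(\sum_{d\mid Wx+b}\mu(d)\,\chi\Big(\frac{\log d}{\log R}\Big)\Big)^2 .
\]
Given $n$ such residues, let $\nu(x)=\nu_{b_1}(x_1)\cdots\nu_{b_n}(x_n)$. We write $\int g=|I|^{-n}\sum_{x\in\Z^n}g(x)$.

Fix $\beta\geq1$ and $0<\kappa<1$. We call $\om:\Z^n\to[0,\infty)$ \emph{admissible at scale $H$ with constant $B\geq 1$} if it is supported in $[-BH,BH]^n$, has total mass at most $B$, and satisfies the following two conditions.
\begin{itemize}
\item[(S)] For every non-empty $U\subseteq\{1,\ldots,n\}$ and $y\in\Z^U$,
\[\om\{h:\ h_c=y_c\text{ for all }c\in U\}\leq B(\log N)^{-|U|}H^{-\kappa}.\]
\item[(F)] If $0<\theta\leq1$ and $|\widehat\om(\xi)|\geq\theta$, then for each $1\leq c\leq n$ there is an integer $1\leq q\leq B\theta^{-\beta}$ with $\|q\xi_c\|\leq B\theta^{-\beta}/H$.
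\end{itemize}

\begin{thm}\label{key}
There are $m_0$ and $c_2>0$, depending only on $n,\beta,\kappa$, such that the following holds for $m\geq m_0$. Let $(\log N)^{1+\eps}\leq H\leq X$, let $\om$ be admissible at scale $H$ with constant $B$, and let $K:\Z^n\to\R$ satisfy $|K|\leq\om$. If $f$ is supported in $[0,X]^n$ and $|f|\leq\nu$, then
\[
\Big|\sum_hK(h)\int f(x)f(x+h)\Big|\ \ll_B\ \|\widehat K\|_\infty^{c_2}+w^{-c_2}.
\]
\end{thm}

Near the thresholds above, the relevant graphs on the primes have too few short cycles for the usual Cauchy--Schwarz argument. We count closed walks of large bounded length instead, as in the trace method for random matrices \cite{FK}. High moments of this kind were recently applied to narrow progressions by Shao \cite{S2}, who credits Pascadi with their use in sparse regularity. His cycles are parametrized by independent linear variables. Here the steps lie on a sphere or among the values of a polynomial, and two vertices may agree in some coordinates only.

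All that we need from sieve theory concerns the correlations
\[
\Gamma(\mathbf h)=\E_{x\in I^n}\,\nu(x+h_1)\cdots\nu(x+h_j),\qquad \mathbf h=(h_1,\ldots,h_j)\in(\Z^n)^j.
\]
Let $\rep(\mathbf h)=\sum_{c=1}^n\big(j-|\{h_{1,c},\ldots,h_{j,c}\}|\big)$ be the number of repeated coordinates.

\begin{prop}\label{sieve}
Let $\rho\geq1$. There is $C=C(m,n,\rho)$ such that if $j\leq m$, $D\geq3$ and $|h_i-h_{i'}|\leq D$ for all $i,i'$, then
\begin{equation}\label{s1}
\Gamma(\mathbf h)\ll(\log N)^{\rep(\mathbf h)}(\log D)^C.
\end{equation}
If moreover $\rep(\mathbf h)=0$, then
\begin{equation}\label{s2}
|\Gamma(\mathbf h)-1|^\rho\ll\frac1w+\sum_p\frac{(\log p)^C}p,
\end{equation}
where $p$ runs over the primes $p>w$ dividing a coordinate of some $h_i-h_{i'}$, $i\neq i'$.
\end{prop}

\subsection{Outline and Notations.}
The main results are proved in Section 2, assuming Proposition \ref{smooth}, which allows us to replace a function by its local averages when counting patterns. Theorem \ref{key} is proved in Section 3. In Section 4 we combine it with the circle method to obtain Proposition \ref{smooth}. Proposition \ref{sieve} is a variant of known estimates (see \cite[Appendix D]{GT2} and \cite[Section 3]{S1}), and is proved in the Appendix.

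Intervals of summation consist of integers and $\E$ denotes an average. We write $e(t)=e^{2\pi it}$, $\widehat g(\xi)=\sum_xg(x)e(x\cdot\xi)$ and $\|g\|_j^j=\int|g|^j$. For real $t$, $\|t\|$ is the distance to the nearest integer. Implied constants may depend on $n,k,\Delta,P,\eps,\beta,\kappa,\rho,m,\chi$, and on an arbitrarily small number $\tau>0$ where it appears. They do not depend on $w$ or $W$ unless we say so. We always take $w$ large in terms of the other constants, such as $B$, and then $N$ large in terms of all of these and $W$.

\section{Proof of the main results.}
Write $\gamma_b$ for the correlation $\Gamma$ in dimension one, so that
\[\Gamma(\mathbf h)=\prod_{c=1}^n\gamma_{b_c}(h_{1,c},\ldots,h_{j,c}).\]
We begin with an averaged form of Proposition \ref{sieve}.

\begin{lemma}\label{avg}
Let $\rho\geq1$, $H\geq(\log N)^{\rho+\eps}$, $j\leq m$, $1\leq Q\leq B$ and $a_1,\ldots,a_j\in[-BH,BH]$. Then
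\[
\E_{z_2,\ldots,z_j\in[-H,H]}\,|\gamma_b(a_1,a_2+Qz_2,\ldots,a_j+Qz_j)-1|^\rho\ll_Bw^{-1/2}.
\]
\end{lemma}

\begin{proof}
The tuples with $r\geq1$ repetitions form a proportion $O(H^{-r})$. By \eqref{s1} they contribute $\ll_B((\log N)^\rho/H)^r(\log H)^{C\rho}=o(1)$. For the other tuples we use \eqref{s2}. The primes occurring there satisfy $w<p\leq4BH$, so they do not divide $Q$, and each of them occurs for a proportion $O(1/p+1/H)$ of the tuples. Summing over $p$ gives the bound.
\end{proof}

For $Q\mid\ell$ let $u_{Q,\ell}$ be the uniform probability measure on $(Q\Z\cap[0,\ell))^n$. Let $\psi_{Q,\ell}$ be the convolution of $u_{Q,\ell}$ with its reflection. If $Q\mid Q'\mid\ell'\mid\ell$ then $u_{Q,\ell}=u_{Q,Q'}*u_{Q',\ell'}*u_{\ell',\ell}$, and hence $0\leq\widehat\psi_{Q,\ell}\leq\widehat\psi_{Q',\ell'}\leq1$. By Plancherel's theorem,
\begin{equation}\label{pyth}
\|f*\psi_{Q',\ell'}-f*\psi_{Q,\ell}\|_2^2\leq\|f*\psi_{Q',\ell'}\|_2^2-\|f*\psi_{Q,\ell}\|_2^2 .
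\end{equation}

In this section and in Section 4, $f$ denotes a function supported in $[0,X]^n$ with $0\leq f\leq\nu$. Let $(\log N)^{1+\eps}\leq\ell\leq X$ and $j\leq m$. Then $f*u_{Q,\ell}$ and $f*\psi_{Q,\ell}$ are supported in $I^n$, and for $w$ large in terms of $Q$,
\begin{equation}\label{mom}
\|f*\psi_{Q,\ell}\|_j^j\leq\|f*u_{Q,\ell}\|_j^j\leq\prod_{c=1}^n\E_{0\leq z_i<\ell/Q}\,\gamma_{b_c}(-Qz_1,\ldots,-Qz_j)\leq2 .
\end{equation}
For the last step, fix $z_1$ and apply Lemma \ref{avg} with $\rho=1$, $H=\ell/Q$ and $\eps/2$ in place of $\eps$.

We treat the three theorems together. In each case we define an exponent $\rho$ and a family of probability measures $\si$ on $k$-tuples $(h_1,\ldots,h_k)$ of points of $Q\Z^n\cap[-H,H]^n$. We call $\si$ a \emph{pattern of modulus $Q$ and size $H$}. Let $W_0=\prod_{p\leq w}p$.

\medskip
\emph{Distances and simplices.} For Theorem \ref{dist} let $k=1$, $\Delta=\{0,(1,0,\ldots,0)\}$ and $\rho=n/(n-2)$. For Theorem \ref{simp} let $\rho=n/(n-n_0)$, where $n_0\geq2k+4$ is chosen in Section 4. In both cases $W=W_0$. Let $\mathcal S(\la)$ be the set of $(y_1,\ldots,y_k)\in(\Z^n)^k$ with $|y_i-y_j|^2=\la|v_i-v_j|^2$ for $0\leq i<j\leq k$, where $y_0=0$. For all large integers $\la$,
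\begin{equation}\label{siegel}
|\mathcal S(\la)|\gg\la^{k(n-k-1)/2}.
\end{equation}
This is classical for $k=1$, $n\geq5$, and holds in general for $n>2k+4$; see \cite{Ki} and \cite{M2}. The patterns are the uniform measures on the sets $Q\cdot\mathcal S(\la)$, with size $H=Q\sqrt\la\operatorname{diam}\Delta$.

\medskip
\emph{Polynomials.} Here $n=k=1$ and $\rho=d$. We use the auxiliary polynomials of Lucier \cite[Lemmas 21 and 28]{Lu}; their properties are obvious if $d=1$. There are a completely multiplicative function $L$ with $V\mid L(V)\mid V^d$, and integers $-V<r_V\leq0$, such that
\[P_V(s)=P(r_V+Vs)/L(V)\]
has integer coefficients, and the greatest common divisor of its non-constant coefficients is $O(1)$ uniformly in $V$. We take $W=L(W_0)$. Given $Q$ and $H$, put $V=W_0Q$. Let $M_1$ be the largest integer such that $|L(Q)P_V(s)|\leq H$ for all $1\leq s\leq M_1$. The pattern is the distribution of $L(Q)P_V(s)$ for $s$ uniform in $[1,M_1]$.

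\medskip
In all cases put $h_0=0$ and
\[
\La_\si(f_0,\ldots,f_k)=\E_{\mathbf h\sim\si}\int\prod_{i=0}^kf_i(x+h_i),\qquad\La_\si(f)=\La_\si(f,\ldots,f).
\]

\begin{prop}\label{smooth}
In each case, given $\eps>0$, one can choose $m\geq2k+2$ so that the following holds. For all $Q\geq1$ and $\eta>0$ there are a multiple $Q'=Q'(Q,\eta)$ of $Q$ and a number $T=T(Q,\eta)\geq1$, both independent of $w$, such that
\[
|\La_\si(f)-\La_\si(f*\psi_{Q',\ell})|\leq\eta
\]
whenever $\si$ is a pattern of modulus $Q$ and size $(\log N)^{\rho+\eps}\leq H\leq X$, and $\ell\leq H/T$ is a multiple of $Q'$.
\end{prop}

This is proved in Section 4. We combine it with a pigeonholing over scales and moduli in the manner of \cite{Bo1}, \cite{M2}, \cite{LM}.

\begin{lemma}\label{count}
Let $0<\alpha\leq1$. There are integers $Q_*$ and $J_0$, depending on $\alpha$ but not on $w$, with the following property. Suppose that $\int f\geq\alpha$, and put $\ell_t=2^tQ_*$. For all but $J_0$ of the integers $t$ with $(\log N)^{\rho+\eps}\leq\ell_t\leq X$, there is a divisor $Q$ of $Q_*$ such that
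\[\La_\si(f)\geq\alpha^{k+1}/4\]
for every pattern $\si$ of modulus $Q$ and size $\ell_t\leq H<\ell_{t+1}$.
\end{lemma}

\begin{proof}
Let $\eta=\alpha^{k+1}/(8k+8)$ and $j_0=\lceil2\eta^{-2}\rceil$. Define $Q_0=1$, $Q_{j+1}=Q'(Q_j,\eta)$ and $Q_*=Q_{j_0}$. Choose $t_0$ so that $2^{t_0-1}$ exceeds $3n/\eta$ and all $T(Q_j,\eta)$, $j<j_0$. We take $w$ large after these choices have been made.

Let $\mathcal T$ be the range of $t$ in the statement. For $t\in\mathcal T$ and $j\leq j_0$ put $E_j(t)=\|f*\psi_{Q_j,\ell_t}\|_2^2$. By \eqref{pyth} and \eqref{mom} this is increasing in $j$, decreasing in $t$, and at most $2$. Call $t$ \emph{good} if $t\pm t_0\in\mathcal T$ and
\[
E_j(t-t_0)-E_j(t+t_0)\leq\eta^2\qquad\text{for all }j\leq j_0.
\]
For fixed $j$ the sum of these differences over $t$ is at most $4t_0$. Hence all but $2t_0+4t_0(j_0+1)\eta^{-2}$ elements of $\mathcal T$ are good.

Let $t$ be good. Choose $j<j_0$ with $E_{j+1}(t+t_0)-E_j(t+t_0)\leq\eta^2$, and set
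\[
Q=Q_j,\qquad F=f*\psi_{Q_{j+1},\ell_{t-t_0}},\qquad G=f*\psi_{Q_j,\ell_{t+t_0}}.
\]
Then $\|F-G\|_2^2\leq2\eta^2$ by \eqref{pyth}. Let $\si$ be as in the statement and let $h\in Q\Z^n\cap[-H,H]^n$. Translation by $h$ changes $u_{Q,\ell_{t+t_0}}$ by at most $2nH/\ell_{t+t_0}\leq2\eta/3$ in $\ell^1(\Z^n)$. By \eqref{mom} it follows that $\|G(\cdot+h)-G\|_2\leq\eta$, and so
\[\|F(\cdot+h)-G\|_2\leq(1+\sqrt2)\eta.\]
Now replace the factors $F(x+h_i)$ in $\La_\si(F)$ by $G(x)$, one at a time. H\"older's inequality and the bound \eqref{mom} for the $2k$-th moments give
\[
\Big|\La_\si(F)-\int G^{k+1}\Big|\leq4(k+1)\eta=\alpha^{k+1}/2.
\]
Since $G$ is supported in $I^n$ we have $\int G^{k+1}\geq(\int G)^{k+1}\geq\alpha^{k+1}$. Finally $|\La_\si(f)-\La_\si(F)|\leq\eta$ by Proposition \ref{smooth}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{dist}, \ref{simp} and \ref{poly}]
As $\eps$ is arbitrary, it suffices to prove the lower bounds with $3\eps$ in place of $\eps$. Take $m$ from Proposition \ref{smooth}, put
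\[\alpha=\frac\delta2\Big(\frac{\chi(0)^2}{50m}\Big)^n,\]
and fix $w$ so large that Lemma \ref{count} holds. For the rest of this proof, constants may depend on $\delta$ and $W$.

Remove from $A$ the points having a coordinate at most $R$. By the prime number theorem and the pigeonhole principle, some $b\in[1,W]^n$ with coordinates coprime to $W$ satisfies
\[|A\cap(b+W\Z^n)|\geq\frac\delta2\Big(\frac N{\phi(W)\log N}\Big)^n.\]
The function
\[
f(x)=\Big(\chi(0)^2\,\frac{\phi(W)}W\log R\Big)^n\mathbf 1_A(Wx+b)
\]
is then supported in $[0,X]^n$, and satisfies $0\leq f\leq\nu$, $\int f\geq\alpha$ and $f\ll(\log N)^n$.

For distances and simplices put $q=WQ_*$. Given $(\log N)^{2\rho+3\eps}\leq\la\leq N^2$, let $H=Q_*\sqrt\la\operatorname{diam}\Delta$ and define $t$ by $\ell_t\leq H<\ell_{t+1}$. Then $(\log N)^{\rho+\eps}\leq\ell_t\ll X$. So for $\la$ outside $O(1)$ dyadic intervals, Lemma \ref{count} applies to $t$ and provides a divisor $Q$ of $Q_*$. Let $\la'=(Q_*/Q)^2\la$. The uniform measure $\si$ on $Q\cdot\mathcal S(\la')$ has modulus $Q$ and size $H$, and therefore $\La_\si(f)\gg1$. Hence the sum defining $\La_\si(f)$ has
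\[\gg N^n|\mathcal S(\la')|(\log N)^{-n(k+1)}\]
non-zero terms. Under the map $x\mapsto Wx+b$ these give distinct labelled copies of $q\sqrt\la\,\Delta$ in $A$. With \eqref{siegel} this proves Theorem \ref{dist}(i) and Theorem \ref{simp}.

For polynomials, let $c_3>0$ be a small constant. We can choose $t$, not exceptional in Lemma \ref{count}, with $M^d\ll\ell_t\leq c_3M^d$. Take the pattern of the corresponding modulus $Q$ and of size $\ell_t$. It has $M_1\asymp\ell_t^{1/d}$, so that $M_1\gg M$, and $VM_1\leq M$ if $c_3$ is small enough. As before, $\La_\si(f)$ has $\gg NM(\log N)^{-2}$ non-zero terms. Since
\[W\cdot L(Q)P_V(s)=P(r_V+Vs),\]
each of them gives a pair $p,\,p+P(r)\in A$ with $1\leq r\leq M$. At most $d|\PP_N|$ of these have $P(r)=0$, which is negligible.

It remains to prove optimality. For $h\neq0$ the number of $p\in\PP_N$ with $p+h$ prime is $O(|h|^\tau N(\log N)^{-2})$, by the classical sieve bound \cite{HR}. Thus the number of pairs $p,\,p+P(r)\in\PP_N$ with $P(r)\neq0$ and $r\leq(\log N)^{1-\eps}$ is $o(|\PP_N|)$. Deleting them gives the last claim of Theorem \ref{poly}.

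For Theorem \ref{dist}(ii), recall that the number of representations of $\la\geq1$ as a sum of $j$ squares is
\begin{equation}\label{squares}
O(\la^{\max(j-2,0)/2+\tau}).
\end{equation}
We have $\max(j-2,0)\leq j/\rho$ for $j\leq n$, where $\rho=n/(n-2)$. Sort the pairs $x,y\in\PP_N^n$ with $|x-y|^2=\la$ by the number $j$ of coordinates in which they differ. For $\la\leq(\log N)^{2\rho-\eps}$ their number is
\[
\ll|\PP_N|^n\sum_{j=1}^n\la^{j/(2\rho)+\tau}(\log N)^{-j}\ll|\PP_N|^n(\log N)^{-\eps/(4\rho)} .
\]
Given $q$, pick one integer $\la$ in each dyadic interval between $(\log N)^{2\rho-3\eps}$ and $(\log N)^{2\rho-2\eps}$. There are $\asymp\log\log N$ of these, and all the distances $q\sqrt\la$ can be destroyed by deleting $o(|\PP_N|^n)$ points. So (i) fails with a smaller exponent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inf}]
Since $2n/(n-2)<4$, Theorem \ref{dist} applies in the range $(\log N)^4\leq\la\leq N^2$ for every large $N$, with the same $q$ and $J$. Taking $N_{i+1}=\lfloor\exp(N_i^{1/2})\rfloor$, we cover all large $\la\leq Y$ by $O(\log^*Y)$ such ranges.

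For the example let $\la_1=3$ and $\la_{j+1}=\la_j!$. There are $\asymp\log^*Y$ terms up to $Y$, and each $q^2$ divides all but finitely many of them. It suffices to construct a set $A$ in which no squared distance equals any $\la_j$.

For large $t$ let $N=2\cdot4^t$ and $C_t=(\PP\cap[N/2,N])^n$. By Theorem \ref{dist}(ii), all the squared distances $\la_j\leq\log N$ can be removed from $C_t$ by deleting $o(|C_t|)$ points. At most one further term $\la_j=r^2$ is below $nN^2$. The subset $3r\Z^n+[0,r/(2\sqrt n)]^n$ of $\R^n$ has no two points at distance $r$, and some translate of it contains a proportion at least $(6\sqrt n)^{-n}$ of the remaining points. We keep only these.

Finally, the squared distances between $C_t$ and the earlier blocks lie in $[16^t/4,\,4n16^t]$. Discard $C_t$ if this interval contains some $\la_j$. Only boundedly many consecutive blocks are discarded, so what is left has positive lower relative density.
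\end{proof}

\section{The bilinear estimate.}
In this section we prove Theorem \ref{key}. Constants may depend on $B$. Replacing $\om(h)$ by $\om(h)+\om(-h)$, we may assume that $\om$ is even. Fix an integer $s>2\beta n$, and let $m_0$ be an even multiple of $s$ with
\begin{equation}\label{m0}
\kappa m_0\geq s(n+1)^2 .
\end{equation}
In particular $m_0\geq4s$. We write $\om^{*t}$ for the $t$-fold convolution of $\om$.

\begin{lemma}\label{flat}
(i) For $s\leq t\leq m_0$ one has $\om^{*t}(h)\ll H^{-n}$ for all $h$.

(ii) For $1\leq t\leq m_0$, $1\leq c\leq n$ and primes $p\leq H^{1/2}$ one has $\om^{*t}\{h:\ p\mid h_c\}\ll p^{-1/\beta}$.
\end{lemma}

\begin{proof}
By (F), the set of $\xi\in[0,1)^n$ with $|\widehat\om(\xi)|\geq\theta$ has measure $O(\theta^{-2\beta n}H^{-n})$ for $\theta\leq1$. Also $|\widehat\om|\leq B$. So the integral of $|\widehat\om|^t$ is $O(H^{-n})$ for $t\geq s$, and (i) follows by Fourier inversion.

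For (ii), suppose that $\xi_c=a/p$ with $p\nmid a$ and that $|\widehat\om(\xi)|\geq\theta$, where $\theta\leq1$. The integer $q$ in (F) is either divisible by $p$ or satisfies $\|q\xi_c\|\geq1/p\geq p/H$. In both cases $p\leq B\theta^{-\beta}$. Thus $\widehat\om(\xi)\ll p^{-1/\beta}$, and we conclude by detecting $p\mid h_c$ with additive characters.
\end{proof}

For a sequence $\mathbf u=(u_1,\ldots,u_t)$ in $\Z^n$, let $U_i$ be the set of coordinates $c$ such that $u_{i,c}=u_{i',c}$ for some $i'<i$. Then $\rep(\mathbf u)=\sum_i|U_i|$. Call $i$ a \emph{return} if $U_i\neq\emptyset$. The next lemma says that every return saves a power of $H$, even after the large values of the weights are paid for.

\begin{lemma}\label{open}
Let $t\leq m_0$ and fix $u_1$. Summing over the sequences with at least $r$ returns, one has
\[
\sum_{u_2,\ldots,u_t}(\log N)^{\rep(\mathbf u)}\prod_{i=2}^t\om(u_i-u_{i-1})\ll H^{-\kappa r}.
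\]
\end{lemma}

\begin{proof}
There are $O(1)$ choices for the sets $U_i$. Fix them, and sum over $u_t,u_{t-1},\ldots,u_2$ in this order. Given $u_1,\ldots,u_{i-1}$, the coordinates of $u_i$ indexed by $U_i$ can be chosen in at most $m_0^n$ ways. So by (S) the sum of $(\log N)^{|U_i|}\om(u_i-u_{i-1})$ over $u_i$ is $O(H^{-\kappa})$ if $i$ is a return. Otherwise it is $O(1)$.
\end{proof}

Let $\Omega=[-(B+1)H,(B+1)H]^n$. We regard $\mathbf u\in\Omega^{m_0}$ as a closed walk, with $u_{m_0+1}=u_1$, and give it the weight $\om(\mathbf u)=\prod_{i=1}^{m_0}\om(u_{i+1}-u_i)$.

\begin{lemma}\label{closed}
One has
\[\sum_{\mathbf u\in\Omega^{m_0}}\om(\mathbf u)\,|\Gamma(\mathbf u)-1|\ll w^{-1/(2\beta)}.\]
\end{lemma}

\begin{proof}
We first treat the walks with $\rep(\mathbf u)=0$, using \eqref{s2}. The total weight of all walks is at most $|\Omega|\,\om^{*m_0}(0)\ll1$. For each walk only $O(1)$ primes $p>H^{1/2}$ occur in \eqref{s2}. These primes and the term $1/w$ therefore contribute $O(H^{-1/3}+1/w)$.

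Let $p\leq H^{1/2}$. Fix $c$ and $i<i'$, and put $t=i'-i$. The walks with $p\mid u_{i',c}-u_{i,c}$ have total weight at most
\[
|\Omega|\sum_{h:\ p\mid h_c}\om^{*t}(h)\,\om^{*(m_0-t)}(h)\ll p^{-1/\beta}.
\]
Here we used Lemma \ref{flat}(i) for the longer of the two arcs and Lemma \ref{flat}(ii) for the other. These primes contribute
\[\ll\sum_{p>w}(\log p)^Cp^{-1-1/\beta}\ll w^{-1/(2\beta)}.\]

For the walks with $\rep(\mathbf u)\geq1$ it suffices, by \eqref{s1}, to show that
\begin{equation}\label{deg}
\sum_{\rep(\mathbf u)\geq1}\om(\mathbf u)(\log N)^{\rep(\mathbf u)}\ll H^{-\kappa}.
\end{equation}
Call an index $i$ \emph{tied} if $u_{i,c}=u_{i',c}$ for some $c$ and some $i'\neq i$.

Suppose that there are $s$ cyclically consecutive indices which are not tied. Both $\om(\mathbf u)$ and $\rep(\mathbf u)$ are invariant under cyclic shifts, so at the cost of a factor $m_0$ we may assume that these are the last $s$ indices. Then $\rep(u_1,\ldots,u_{m_0-s})=\rep(\mathbf u)\geq1$. Summing over the last $s$ vertices gives at most
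\[\om^{*(s+1)}(u_1-u_{m_0-s})\ll H^{-n}.\]
Now apply Lemma \ref{open} with $r=1$ and sum over $u_1\in\Omega$. These walks contribute $O(H^{-\kappa})$ to \eqref{deg}.

Every other walk has at least $m_0/s$ tied indices. If $i$ is tied but is not a return, then $u_{i,c}$ is the first occurrence in coordinate $c$ of the value $u_{i',c}$, for some return $i'$ and some $c\in U_{i'}$. The pair $(i',c)$ determines $i$. So the number of tied indices is at most $n+1$ times the number of returns. By \eqref{m0} there are at least $(n+1)/\kappa$ returns. Bound the closing factor $\om(u_1-u_{m_0})$ by $B$ and apply Lemma \ref{open}. These walks contribute $O(|\Omega|H^{-n-1})=O(H^{-1})$, which proves \eqref{deg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
For $z\in\Z^n$ define matrices indexed by $u,v\in\Omega$ by
\[
\mathbf K(u,v)=K(v-u),\qquad\mathbf K_z(u,v)=\nu(z+u)^{1/2}K(v-u)\,\nu(z+v)^{1/2}.
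\]
Expanding the trace, we obtain
\[
\E_{z\in I^n}\operatorname{tr}\,(\mathbf K_z\mathbf K_z^T)^{m_0/2}
=\sum_{\mathbf u\in\Omega^{m_0}}\Gamma(\mathbf u)\prod_{i=1}^{m_0}K\big((-1)^{i+1}(u_{i+1}-u_i)\big).
\]
By Lemma \ref{closed} this equals $\operatorname{tr}\,(\mathbf K\mathbf K^T)^{m_0/2}+O(w^{-1/(2\beta)})$. The operator norm of $\mathbf K$ is at most $\|\widehat K\|_\infty$, and so
\[
\operatorname{tr}\,(\mathbf K\mathbf K^T)^{m_0/2}\leq\|\widehat K\|_\infty^2\operatorname{tr}\,(\mathbf K\mathbf K^T)^{m_0/2-1}
\leq\|\widehat K\|_\infty^2\,|\Omega|\,\om^{*(m_0-2)}(0)\ll\|\widehat K\|_\infty^2 .
\]
It follows that
\begin{equation}\label{op}
\E_{z\in I^n}\|\mathbf K_z\|_{\rm op}^{m_0}\ll\|\widehat K\|_\infty^2+w^{-1/(2\beta)}.
\end{equation}

Write $x=z+u$ and average over $u\in[1,H]^n$. By the support conditions on $f$ and $K$,
\[
\sum_hK(h)\int f(x)f(x+h)=\E_{z\in I^n}\,\E_{u\in[1,H]^n}\sum_{v\in\Omega}f(z+u)f(z+v)K(v-u).
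\]
We may write $f=\nu^{1/2}g$ with $|g|^2\leq\nu$. The right side is then
\[
\ll\E_{z\in I^n}\Big(\|\mathbf K_z\|_{\rm op}\ \E_{u\in\Omega}\,\nu(z+u)\Big)
\leq\big(\E_{z\in I^n}\|\mathbf K_z\|_{\rm op}^2\big)^{1/2}\big(\E_{u,v\in\Omega}\,\Gamma(u,v)\big)^{1/2}.
\]
The last factor is $O(1)$ by Lemma \ref{avg}. The theorem now follows from \eqref{op} and H\"older's inequality, with $c_2=1/(2\beta m_0)$.
\end{proof}

\section{Spheres, polynomials and simplices.}
We now prove Proposition \ref{smooth}. Theorem \ref{key} is used in the following form, where $\iota$ is the unit mass at the origin.

\begin{lemma}\label{kernel}
Let $m\geq m_0$ and let $B,Q,\eta$ be given. There are a multiple $Q'$ of $Q$ and a number $T\geq1$, independent of $w$, with the following property. Let $\om$ and $H$ be as in Theorem \ref{key}, let $\ell\leq H/T$ be a multiple of $Q'$, and put $\psi=\psi_{Q',\ell}$. Then for either sign,
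\[
\Big|\sum_hK(h)\int f(x)f(x+h)\Big|\leq\eta,\qquad\text{where }K=\om*(\iota-\psi)*(\iota\pm\psi).
\]
\end{lemma}

\begin{proof}
We have $|K|\leq\om*(\iota+\psi)*(\iota+\psi)$, and this function is admissible with constant $O(B)$. Let $\theta>0$ be small, and let $Q'$ be a multiple of $Q$ divisible by all integers up to $B\theta^{-\beta}$. If $|\widehat\om(\xi)|\geq\theta$, then by (F) every $y$ in the support of $\psi$ satisfies $\|y\cdot\xi\|\leq nB\theta^{-\beta}/T$. For $T$ large this gives $1-\widehat\psi(\xi)\leq\theta$. Hence $\|\widehat K\|_\infty\leq2B\theta$, and the lemma follows from Theorem \ref{key}.
\end{proof}

From now on $H\geq(\log N)^{\rho+\eps}$, and constants may depend on $Q$. We take
\[\kappa=\frac12\Big(\frac1\rho-\frac1{\rho+\eps}\Big).\]
With $\tau=\kappa$, condition (S) then follows from the bound
\begin{equation}\label{spread}
\om\{h:\ h_c=y_c\text{ for all }c\in U\}\ll H^{-|U|/\rho+\tau}.
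\end{equation}
In each case below, $\beta$ will not depend on $Q$ or $w$, and $B$ will not depend on $w$. So we may take $m=\max(m_0,2k+2)$.

To verify (F) we use Weyl's estimate in the following standard form; see \cite[Section 1.1]{Ta}. Let $g(z)=\sum_{\mathbf i}\alpha_{\mathbf i}z^{\mathbf i}$ be a real polynomial of degree at most $d$ in $r$ variables, and let $Z$ be $[1,M]^r$ or $[-M,M]^r$. If $|\E_{z\in Z}\,e(g(z))|\geq\theta>0$, then for some integer $q$,
\begin{equation}\label{weyl}
1\leq q\leq C\theta^{-C},\qquad\|q\alpha_{\mathbf i}\|\leq C\theta^{-C}M^{-|\mathbf i|}\quad\text{for all }\mathbf i\neq0,
\end{equation}
where $C=C(d,r)\geq1$.

When $k=1$, the difference $\La_\si(f)-\La_\si(f*\psi)$ is the expression in Lemma \ref{kernel} with $K=\si*(\iota-\psi)*(\iota+\psi)$. So in the first two cases we only have to show that $\si$ is admissible.

\begin{proof}[Proof of Proposition \ref{smooth} for distances]
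Here $\si$ is uniform on $Q\cdot\mathcal S(\la)$ and $|\mathcal S(\la)|\gg H^{n-2}$. By \eqref{squares}, the left side of \eqref{spread} is $O(H^{-\min(|U|,n-2)+\tau})$. This is enough, since $\min(|U|,n-2)\geq|U|/\rho$.

Let $\Phi(\alpha,\zeta)=\E_{|z|\leq H}\,e(\alpha z^2+\zeta z)$. Bourgain \cite{Bo2} proved that if $p>4$ and $a_z=O(1)$, then $\int_0^1|\sum_{0\leq z\leq H}a_ze(\alpha z^2)|^pd\alpha\ll_pH^{p-2}$. Thus $\int_0^1|\Phi(\alpha,\zeta)|^{n-1/2}d\alpha\ll H^{-2}$ uniformly in $\zeta$. By orthogonality and H\"older's inequality, for each $c$,
\[
|\widehat\si(\xi)|\ll H^2\int_0^1\prod_{c'=1}^n|\Phi(\alpha,Q\xi_{c'})|\,d\alpha\ll\sup_\alpha|\Phi(\alpha,Q\xi_c)|^{1/2}.
\]
Condition (F) now follows from \eqref{weyl}, applied to the linear coefficient.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth} for polynomials]
Write $P_V(s)=\sum_{i=0}^d\pi_is^i$, and let $g=\gcd(\pi_1,\ldots,\pi_d)=O(1)$. For fixed $V$ we have $H\sim L(Q)|\pi_d|M_1^d$ as $N\to\infty$. Every point has $\si$-measure at most $d/M_1$. This is at most $H^{-1/d+\tau}$ for large $N$, which gives \eqref{spread}.

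In (F) we must keep the constants independent of $V$. Suppose that $|\widehat\si(\xi)|\geq\theta$, and let $\Theta=C\theta^{-C}$. By \eqref{weyl} there is $q\leq\Theta$ such that $\xi'=qL(Q)\xi$ satisfies $\|\pi_i\xi'\|\leq\Theta M_1^{-i}$ for $1\leq i\leq d$.

If $\Theta>M_1^{1/2}$, then $\Theta^{2d+2}\geq H$ for large $N$, and $\|\xi\|\leq\Theta^{2d+2}/H$ trivially. Assume that $\Theta\leq M_1^{1/2}$. As $g$ is an integer combination of $\pi_1,\ldots,\pi_d$, we have $\|g\xi'\|\ll_VM_1^{-1/2}$. So $|\pi_d|\,\|g\xi'\|<1/2$ for large $N$, and therefore
\[
|\pi_d|\,\|g\xi'\|=\|\pi_dg\xi'\|\leq g\Theta M_1^{-d}.
\]
This gives $\|gqL(Q)\xi\|\leq2gL(Q)\Theta/H$. In both cases (F) holds with $\beta=(2d+2)C$ and with $B$ depending only on $P$ and $Q$.
\end{proof}

For simplices we have to average the weights over the solutions of a system of quadratic equations. Averages of sieve weights over diophantine systems were evaluated by the circle method in \cite{MT}. In our setting there is an extra average over translations, and upper bounds for the number of solutions will be enough.

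Let $G$ be a connected graph on $\{1,\ldots,v\}$, where $2\leq v\leq2k+2$, with edge set $E$ and integer labels $0\leq t_{ij}\leq H^2$ on the edges. Put $D(G)=n(v-1)-2|E|$ and
\[
\Sigma(G)=\{(y_1,\ldots,y_v)\in(\Z^n)^v:\ y_1=0,\ |y_i-y_j|^2=t_{ij}\text{ for }ij\in E\}.
\]
For $\mathbf y\in\Sigma(G)$, each of the $n$ rows $\mathbf y^{(c)}=(y_{2,c},\ldots,y_{v,c})$ lies in $Z=[-vH,vH]^{v-1}$. With $z_1=0$, define
\[
\Phi(\alpha,\zeta)=\E_{(z_2,\ldots,z_v)\in Z}\ e\Big(\sum_{ij\in E}\alpha_{ij}(z_i-z_j)^2+\zeta z_2\Big).
\]
For an edge $ij$ with $i,j\geq2$, the coefficient of $z_iz_j$ in the phase is $-2\alpha_{ij}$. The coefficient of $z_i^2$ is $\sum_j\alpha_{ij}$. So if $|\Phi(\alpha,\zeta)|\geq\theta$, then \eqref{weyl} gives $q\ll\theta^{-C}$ with $\|2q\alpha_{ij}\|\ll\theta^{-C}H^{-2}$ for every edge. The set of such $\alpha\in[0,1)^E$ has measure $O(\theta^{-C(|E|+1)}H^{-2|E|})$. We can therefore choose $n_0=n_0(k)\geq2k+4$ so that for all these graphs
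\begin{equation}\label{mean}
\int_{[0,1)^E}\sup_\zeta|\Phi(\alpha,\zeta)|^{n_0}\,d\alpha\ll H^{-2|E|}.
\end{equation}
Recall that $n>n_0$ and $\rho=n/(n-n_0)$.

\begin{lemma}\label{graph}
(i) For any functions $\varphi_1,\ldots,\varphi_n:Z\to[0,\infty)$,
\[
\sum_{\mathbf y\in\Sigma(G)}\prod_{c=1}^n\varphi_c(\mathbf y^{(c)})\ll H^{D(G)}\prod_{c=1}^n\big(\E_Z\,\varphi_c^\rho\big)^{1/\rho}.
\]
In particular $|\Sigma(G)|\ll H^{D(G)}$.

(ii) For any non-empty set $\mathcal U$ of vertices and any $a_i\in[-H,H]^n$,
\[
\sum_{\mathbf y\in\Sigma(G)}\big|\Gamma\big((Qy_i+a_i)_{i\in\mathcal U}\big)-1\big|\ll w^{-1/(2\rho)}H^{D(G)}.
\]

(iii) The function $\om(h)=H^{-D(G)}|\{\mathbf y\in\Sigma(G):\ Qy_2=h\}|$ is admissible at scale $H$, with $\beta=\beta(k)$ and $B=O(1)$.
\end{lemma}

\begin{proof}
Let $U$ be a set of $n-n_0$ coordinates, and fix the rows indexed by $U$. By orthogonality and \eqref{mean}, the other $n_0$ rows can be chosen in $O(|Z|^{n_0}H^{-2|E|})$ ways. Hence
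\[
\sum_{\mathbf y\in\Sigma(G)}\prod_{c\in U}\varphi_c(\mathbf y^{(c)})^\rho\ll H^{D(G)}\prod_{c\in U}\E_Z\,\varphi_c^\rho .
\]
Let $U$ run over the $n$ cyclic intervals of length $n-n_0$. Each $c$ lies in $n/\rho$ of them, so $\prod_c\varphi_c=\prod_U(\prod_{c\in U}\varphi_c^\rho)^{1/n}$. H\"older's inequality gives (i).

In (ii) we have $\Gamma=\prod_c\gamma_{b_c}$, where the $c$-th factor depends only on $\mathbf y^{(c)}$. Thus
\[|\Gamma-1|\leq\sum_{U\neq\emptyset}\ \prod_{c\in U}|\gamma_{b_c}-1|.\]
Fixing the variable of the first vertex of $\mathcal U$ and applying Lemma \ref{avg} with $vH$ in place of $H$, we get $\E_Z|\gamma_{b_c}-1|^\rho\ll w^{-1/2}$. Now apply (i).

For (iii), the bounds on the support and the mass are clear. Taking $\varphi_c$ in (i) to be the indicator function of a single value of $z_2$ for $c\in U$, and $1$ otherwise, gives \eqref{spread}. Since $n-1\geq n_0$, orthogonality and \eqref{mean} give
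\[|\widehat\om(\xi)|\ll\sup_\alpha|\Phi(\alpha,Q\xi_c)|\]
for each $c$. Then (F) follows from \eqref{weyl}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth} for simplices]
Let $\si$ be uniform on $Q\cdot\mathcal S(\la)$, let $\psi=\psi_{Q',\ell}$ and put $g=f-f*\psi$. The difference $\La_\si(f)-\La_\si(f*\psi)$ is a sum of $k+1$ terms, each having $g$ in one position and $f$ or $f*\psi$ in the others. Moreover $f*\psi$ is an average of translates of $f$ by vectors in $[-H,H]^n$. After relabelling the vertices of $\Delta$, it suffices to bound
\[
\La=\La_\si(f_0,\ldots,f_{k-1},g),\qquad f_i=f(\cdot+a_i),
\]
uniformly in $a_i\in[-H,H]^n$.

The form $\La$ is a sum over the copies $(x_0,\ldots,x_{k-1},y)$ of $Q\sqrt\la\,\Delta$ whose vertices are congruent modulo $Q$. Call $\mathbf x=(x_0,\ldots,x_{k-1})$ a \emph{base} if its points satisfy the congruence and distance conditions among themselves. Call $y$ an \emph{apex} of $\mathbf x$ if it completes such a copy.

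We use three graphs, with labels taken from $\sqrt\la\,\Delta$. The graph $G_0$ is the complete graph of a base. The graph $G_1$ consists of a base and two apexes, each joined to all points of the base. The graph $G_2$ consists of two bases and two apexes, each joined to all points of both bases. In $G_1$ and $G_2$ the apexes are numbered $1$ and $2$. Writing $D_i=D(G_i)$, we have
\[
D_0=(n-k)(k-1),\qquad D_1=n(k+1)-k(k+3),\qquad D_2=2D_1-n.
\]
By \eqref{siegel}, $|\mathcal S(\la)|^2\gg H^{2k(n-k-1)}=H^{D_0+D_1}$.

Let $\om$ be the function in Lemma \ref{graph}(iii) for $G_1$. Put
\[
\om_\nu(y,y')=H^{-D_1}\sum_{\mathbf x}\prod_{i<k}\nu(x_i+a_i),
\]
the sum being over the bases having both $y$ and $y'$ as apexes. If $\nu$ is replaced by $1$, this becomes $\om(y'-y)$. Both functions vanish unless $|y-y'|\leq2H$. By Lemma \ref{graph} for $G_0$, the sum of $\prod_{i<k}f_i(x_i)$ over all bases is $O(|I|^nH^{D_0})$. The Cauchy--Schwarz inequality in $\mathbf x$ therefore gives
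\begin{equation}\label{cs}
|\La|^2\ll|I|^{-n}\sum_{y,y'}g(y)g(y')\,\om_\nu(y,y').
\end{equation}

We claim that $\om_\nu(y,y')$ may be replaced by $\om(y'-y)$ in \eqref{cs}, with an error $O(w^{-1/(4\rho)})$. The function $g$ is supported in $I^n$ and $|g|\leq\nu+\nu*\psi$. So it is enough to bound
\[
\E_{y\in I^n}\sum_{|y'-y|\leq2H}\nu(y+a)\,\nu(y'+a')\,|\om_\nu(y,y')-\om(y'-y)|
\]
uniformly in $a,a'\in[-H,H]^n$. Without the last factor this expression is $O(H^n)$, by Lemma \ref{avg}. With the last factor squared it equals
\[
H^{-2D_1}\sum_{\mathbf y\in\Sigma(G_2)}(\Gamma_{11}-\Gamma_{10}-\Gamma_{01}+\Gamma_{00}).
\]
Here the four terms are correlations as in Lemma \ref{graph}(ii), where $\mathcal U$ consists of the two apexes together with both bases, the first, the second, or neither. The main terms cancel, leaving
\[O(w^{-1/(2\rho)}H^{D_2-2D_1})=O(w^{-1/(2\rho)}H^{-n}).\]
The claim follows by the Cauchy--Schwarz inequality.

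After this replacement, the right side of \eqref{cs} is
\[
\sum_h\om(h)\int g(y)g(y+h)=\sum_hK(h)\int f(x)f(x+h),\qquad K=\om*(\iota-\psi)*(\iota-\psi).
\]
By Lemma \ref{graph}(iii) and Lemma \ref{kernel}, this can be made as small as we wish by the choice of $Q'$ and $T$. For $w$ large we obtain $|\La|\leq\eta/(k+1)$, as required.
\end{proof}

\section{Appendix: Correlations of the sieve weights.}
Here we prove Proposition \ref{sieve}, by the Fourier method of \cite[Appendix D]{GT2}. Let $z_1,\ldots,z_j$ be integers taking exactly $r$ distinct values, where $j\leq m$. Let $\vartheta$ be the sum of $1/p$ over the primes $p>w$ dividing some non-zero difference $z_i-z_{i'}$. We show that for some $C=C(m)$,
\begin{equation}\label{a1}
\gamma_b(z_1,\ldots,z_j)\ll e^{C\vartheta}(\log N)^{j-r},
\end{equation}
and that if $r=j$, then
\begin{equation}\label{a2}
|\gamma_b(z_1,\ldots,z_j)-1|\leq e^{C(\vartheta+1/w)}-1 .
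\end{equation}

Put $\mathcal L=\frac{\phi(W)}W\log R$. Write $\chi(y)=\int_\R\varphi(t)e^{-(1+it)y}dt$ with $\varphi$ rapidly decreasing. Expand the $2j$ divisor sums in $\gamma_b$. There are at most $R^{2j}$ terms, each periodic with period at most $R^{2j}$. So we may replace the averages over $I$ by densities, with a total error $O(R^{4m}(\log N)^m/X)=o(1)$. With $s_l=(1+it_l)/\log R$, the Chinese Remainder Theorem gives
\begin{equation}\label{euler}
\gamma_b(z_1,\ldots,z_j)=\mathcal L^j\int_{\R^{2j}}\prod_{p>w}E_p\ \prod_{l=1}^{2j}\varphi(t_l)\,dt_l+o(1),
\end{equation}
where
\[
E_p=1-\frac1p\sum_{\mathcal C}\Big(1-\prod_{i\in\mathcal C}(1-p^{-s_{2i-1}})(1-p^{-s_{2i}})\Big).
\]
Here $\mathcal C$ runs over the classes of indices $i$ for which the $z_i$ are congruent modulo $p$.

Let $E_p^0$ be the same expression formed with the $r$ classes of equal $z_i$. Both factors are $1+O(1/p)$, and they agree unless $p$ is counted in $\vartheta$. Hence $\prod E_p=e^{O(\vartheta)}\prod E_p^0$. Put $T=2+\max_l|t_l|$. For $p\leq R$ we have
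\[
E_p^0=1-\frac rp+O\Big(\frac1p\min\Big(1,\frac{T\log p}{\log R}\Big)\Big),
\]
and for $p>R$ we have $E_p^0=1+O(p^{-1-1/\log R})$. By Mertens' estimates these error terms sum to $O(\log T)$, and $\prod_{w<p\leq R}(1-1/p)\asymp\mathcal L^{-1}$. Thus
\[\prod_{p>w}E_p^0\ll T^{O(1)}\mathcal L^{-r}.\]
Inserting this in \eqref{euler} proves \eqref{a1}.

Now let $r=j$, and put $\zeta_W(s)=\prod_{p>w}(1-p^{-s})^{-1}$. Comparing Euler factors up to $1+O(p^{-2})$, we find that
\[
\mathcal L^j\prod_{p>w}E^0_p=e^{O(1/w)}Z_N,\qquad
Z_N=\mathcal L^j\prod_{l=1}^j\frac{\zeta_W(1+s_{2l-1}+s_{2l})}{\zeta_W(1+s_{2l-1})\,\zeta_W(1+s_{2l})}.
\]
The function $Z_N$ does not depend on $b$ or the $z_i$, and $Z_N\ll T^{O(1)}$ by the above. Since $\zeta_W(1+s)\sim\phi(W)/(Ws)$ as $s\to0$, for fixed $t_1,\ldots,t_{2j}$ we have
\[
\lim_{N\to\infty}Z_N=\prod_{l=1}^j\frac{(1+it_{2l-1})(1+it_{2l})}{2+it_{2l-1}+it_{2l}}.
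\]
Moreover
\[
\int_\R\int_\R\frac{(1+it)(1+it')}{2+it+it'}\,\varphi(t)\varphi(t')\,dt\,dt'=\int_0^\infty\chi'(y)^2\,dy=1.
\]
By dominated convergence, \eqref{euler} gives $|\gamma_b-1|\ll e^{O(\vartheta+1/w)}-1+o(1)$. For large $N$ this is \eqref{a2}, after increasing $C$.

Finally we multiply over the $n$ coordinates. Since $\vartheta\leq\sum_{p\leq D}1/p$, estimate \eqref{a1} gives \eqref{s1}. Let $\rep(\mathbf h)=0$, and let $\mathcal P$ be the set of primes in \eqref{s2}. From \eqref{a2} and the inequality $(y-1)^\rho\leq y^\rho-1$ for $y\geq1$ we get, with a new constant $C$,
\[
|\Gamma(\mathbf h)-1|^\rho\leq\exp\Big(\frac Cw+\sum_{p\in\mathcal P}\frac Cp\Big)-1 .
\]
As in \cite[Appendix E]{TZ1}, telescoping and Mertens' estimate give
\[
\exp\Big(\sum_{p\in\mathcal P}\frac Cp\Big)-1=\sum_{p\in\mathcal P}(e^{C/p}-1)\exp\Big(\sum_{p'\in\mathcal P,\ p'<p}\frac C{p'}\Big)\ll\sum_{p\in\mathcal P}\frac{(\log p)^C}p .
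\]
This proves \eqref{s2}. \qed

\end{document}
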